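\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defe}{Definition}
\newtheorem{exam}{Example}

\newcommand{\nc}{\newcommand}
\nc{\fg}{\mathfrak{g}} \nc{\ft}{\mathfrak{t}} \nc{\fk}{\mathfrak{k}}
\nc{\fI}{\mathfrak{i}} \nc{\fj}{\mathfrak{j}} \nc{\fh}{\mathfrak{h}}
\nc{\fb}{\mathfrak{b}} \nc{\fn}{\mathfrak{n}} \nc{\fu}{\mathfrak{u}}
\nc{\hfg}{\widehat{\fg}} \nc{\crho}{\check{\rho}}
\nc{\bC}{\mathbb{C}} \nc{\bR}{\mathbb{R}} \nc{\bZ}{\mathbb{Z}}
\nc{\bU}{\mathbb{U}} \nc{\bV}{\mathbb{V}} \nc{\bone}{\mathbf{1}}
\nc{\cA}{\mathcal{A}} \nc{\cK}{\mathcal{K}}
\nc{\Op}{\mathrm{Op}}
\nc{\Ind}{\operatorname{Ind}} \nc{\Tor}{\operatorname{Tor}}
\nc{\gr}{\operatorname{gr}} \nc{\Ch}{\operatorname{Ch}}
\nc{\Ad}{\operatorname{Ad}} \nc{\ad}{\operatorname{ad}}
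\nc{\codim}{\operatorname{codim}} \nc{\Sym}{\operatorname{Sym}}
\nc{\llp}{(\!(} \nc{\rrp}{)\!)}

\begin{document}
\title{Depth and projective dimension at the critical level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 17B69, 22E57, 20G25}
\keywords{Local geometric Langlands, Moy-Prasad theory, slope of opers, Feigin-Frenkel centre, flatness, twisted loop groups}

\begin{abstract}
Chen and Kamgarpour bounded the slope of an oper by the depth of the associated category of critical level modules. They did so by showing that the representation induced from the Moy-Prasad subalgebra $\fg_{x,r^+}$ is a module over the functions on opers of slope at most $r$. We compute the projective dimension of this module for every $(x,r)$, and more generally for every pro-unipotent open subgroup of a loop group, twisted or not. This decides exactly when the freeness theorem of Drinfeld and Eisenbud-Frenkel extends. It does at every integral depth, and it fails for $\mathfrak{sl}_4$ at depth $1/3$. We also find the characteristic variety of the restriction of these modules to opers of any smaller slope, and construct a free quotient at every depth. The latter gives preservation of depth, proved by Yang for split groups, for all absolutely simple groups over $\bC\llp t\rrp$.
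\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The depth of a smooth representation of a $p$-adic group records the first Moy-Prasad subgroup under which it has a fixed vector \cite{MP}. One expects the local Langlands correspondence to match this number with the wildness of the Galois parameter. Chen and Kamgarpour \cite{CK} carried this expectation over to the local geometric Langlands correspondence of Frenkel and Gaitsgory \cite{FG}. There it becomes a statement about the supports of certain induced representations, viewed as modules over the Feigin-Frenkel centre. In this paper we pass from the supports of these modules to their free resolutions. We begin by fixing the setting.

\subsection{Local geometric Langlands}
Let $G$ be a simple complex group of adjoint type and rank $\ell$, with Lie algebra $\fg$. Fix a pinning with maximal torus $T$, and a pinned automorphism $\theta$ of order $e$. Put $\cK=\bC\llp t\rrp$ and $E=\bC\llp t^{1/e}\rrp$, and let $\theta$ act on $E$ by a generator of $\mathrm{Gal}(E/\cK)$. For a $\theta$-stable subgroup $H\subset G$ we write $LH=H(E)^\theta$ and $L\fh=\fh(E)^\theta$. Every absolutely simple adjoint group over $\cK$ arises in this way. The setting of \cite{CK} is $\theta=1$, where $L\fg=\fg\llp t\rrp$. The affine Kac-Moody algebra $\hfg_c$ is the central extension of $L\fg$ at the critical level.

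Let $d_1,\dots,d_\ell$ be the fundamental degrees of $\fg$ (denoted $d_i+1$ in \cite{CK}). Their sum $D$ is the dimension of a Borel subalgebra. By an \emph{oper} we mean a $\theta$-invariant $\check G$-oper over $E$. Its canonical form is
\[
\partial_t+p_{-1}+\sum_{i=1}^\ell v_i(t)\,p_i,\qquad v_i(t)=\sum_{n\in\epsilon_i+\bZ}v_{i,n}\,t^{-n-d_i}\in E .
\]
Here the $p_i$ are $\theta$-eigenvectors, and $\epsilon_i\in\frac1e\bZ$ is determined by the eigenvalue. In a pair $(i,n)$ we always assume $n\in\epsilon_i+\bZ$. The \emph{slope} $s(\chi)$ of an oper $\chi$ is the least $r\geq0$ such that $v_{i,n}(\chi)=0$ whenever $n>d_ir$. It is the slope of the underlying connection; see \cite[Proposition 1]{CK}. The opers of slope at most $r$ form the scheme $\Op^r=\operatorname{Spec}A_r$, where
\[
A_r=\bC[v_{i,n}\mid n\leq d_ir].
\]
The codimension of $\Op^0$ in $\Op^r$ is
\[
m(r)=\#\{(i,n)\mid 0<n\leq d_ir\}.
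\]

By the theorem of Feigin and Frenkel \cite{FF}, each $v_{i,n}$ acts on every smooth $\hfg_c$-module by an endomorphism $S_{i,n}$. A module has \emph{central character} $\chi$ if every $S_{i,n}$ acts by the scalar $v_{i,n}(\chi)$. The \emph{depth} $d(\chi)$ of the category of such modules is the infimum of the $r\geq0$ for which the category contains a non-zero $G_{x,r^+}$-integrable module, for some point $x$ of the building. Up to conjugation, $x$ lies in the standard apartment $\cA$.

\subsection{Preservation of depth}
Suppose for the moment that $\theta=1$. The main theorem of \cite{CK} is the inequality $s(\chi)\leq d(\chi)$. It is deduced from the fact that the centre acts on
\[
\bU_{x,r}=\Ind_{\fg_{x,r^+}\oplus\bC\bone}^{\hfg_c}\bC
\]
through $A_r$ \cite[Theorem 2]{CK}. Chen and Kamgarpour conjectured that $s(\chi)=d(\chi)$. Yang \cite{Yang} proved this by computing the depth filtration on the derived category of critical level modules.

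The route to equality proposed in \cite[\S1.5]{CK} asks for finer information. For $x=0$ and $r\in\bZ$, the module $\bU_{x,r}$ is \emph{free} over $A_r$ \cite[Lemma 7.2.2]{FG}. This rests on the flatness of the Chevalley map on jets, due to Drinfeld and to Eisenbud and Frenkel \cite{EF}. The extension of that local argument to other $(x,r)$ is left open in \cite{CK}. Bouthier, Kazhdan and Varshavsky have since proved flatness of the Chevalley map on an Iwahori subalgebra \cite[Theorem 3.4.7]{BKV}. Zhu \cite{Zhu} determined its image on certain Moy-Prasad lattices, and notes that the global form of the flatness question is open for general level structures.

\subsection{Main results}
Let $I^+$ be the pro-unipotent radical of the Iwahori subgroup of an alcove in $\cA$. Let $K\subset I^+$ be any \emph{open} subgroup, that is, an algebraic subgroup containing a congruence subgroup. Every pro-unipotent open subgroup of a parahoric is conjugate to such a $K$. Put $\fk=\operatorname{Lie}K$ and
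\[
\bU_K=\Ind_{\fk\oplus\bC\bone}^{\hfg_c}\bC .
\]

We pair $L\fg$ with itself by letting $\langle\xi,\eta\rangle$ be the constant term of $\kappa_c(\xi,\eta)\in\cK$, where $\kappa_c$ is minus one half of the Killing form. For the PBW filtration, $\gr\bU_K$ is the ring of functions on
\[
\Lambda=\fk^\perp\subset L\fg .
\]
We say that $\gamma\in L\fg$ has \emph{slope at most} $s\in\bR$ if $\operatorname{val}_tP(\gamma)\geq-s\deg P$ for every homogeneous invariant polynomial $P$ on $\fg$. Let $\Lambda_s\subset\Lambda$ be the set of elements of slope at most $s$. We have $\Lambda_r=\Lambda$ for all large $r$, and also when $K=G_{x,r^+}$.

Call a Borel subgroup $B$ \emph{semistandard} if it is $\theta$-stable and contains $T$, and put $B^+=LB\cap I^+$. By the Iwasawa decomposition, the set of $\cK$-points of the flag variety is the disjoint union of the finitely many orbits $I^+/B^+$. So the following number is the dimension of the set of double cosets $K\backslash LG/LB$.

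\begin{defe}
Let $Q_{B,j}$ be the union of the $j$-dimensional $B^+$-orbits on the variety $K\backslash I^+$. Set
\[
\mu(K)=\max_{B,j}\,(\dim Q_{B,j}-j),
\]
where $B$ is semistandard and $Q_{B,j}\neq\emptyset$.
\end{defe}

Our main result is the following.

\begin{thm}\label{t:main}
Let $K\subset I^+$ be open, and let $r\geq0$ satisfy $\Lambda_r=\Lambda$. Then the operators $S_{i,n}$ act on $\bU_K$ through $A_r$. The $A_r$-module $\bU_K$ has a free resolution of length
\[
\delta(K,r)=m(r)-\dim(I^+/K)+\mu(K),
\]
and it has no shorter flat resolution. In particular, $\bU_K$ is free if and only if it is flat, if and only if $\delta(K,r)=0$.
\end{thm}

For Moy-Prasad subgroups, this number is a count of roots. We write $\{a\}=a-\lfloor a\rfloor$.

\begin{cor}\label{c:MP}
For all $x\in\cA$ and $r\geq0$, the projective and flat dimensions of $\bU_{x,r}$ over $A_r$ are equal to
\[
\delta(x,r)=m(r)-\min_B\ \dim\frac{L\fb\cap\fg_{x,0^+}}{L\fb\cap\fg_{x,r^+}},
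\]
where $B$ is semistandard. The module is free exactly when $\delta(x,r)=0$. If $\theta=1$, then
\begin{equation}\label{eq:roots}
\delta(x,r)=\sum_{i=1}^\ell\lfloor d_i\{r\}\rfloor-\min_{\Phi^+}\#\big\{\alpha\in\Phi^+\ \big|\ 0<\{\alpha(x)\}\leq\{r\}\big\},
\end{equation}
where $\Phi^+$ runs over all systems of positive roots.
\end{cor}

Thus $\bU_{x,r}$ is free for every $x$ when $r$ is an integer. For $\mathfrak{sl}_4$ and $r=1/3$ it is flat for no $x$. For $\mathfrak{sl}_{3k}$ and $r=1/3$ it can have projective dimension $\binom k2$ while all its fibres over $\Op^r$ are non-zero. See \S\ref{ss:examples}.

Next we describe the restriction of $\bU_K$ to every $\Op^s$. For a quotient $M=\bU_K/N$, the \emph{characteristic variety} $\Ch(M)\subset\Lambda$ is the zero set of the ideal $\gr N$.

\begin{thm}\label{t:strata}
Keep the assumptions of Theorem \ref{t:main}, write $\delta=\delta(K,r)$, and let $0\leq s\leq r$.
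\begin{enumerate}
\item[(i)] $\Ch(\bU_K\otimes_{A_r}A_s)=\Lambda_s$.
\item[(ii)] The largest $j$ with $\Tor_j^{A_r}(\bU_K,A_s)\neq0$ is
\[
\delta_s=m(r)-m(s)-\codim_\Lambda\Lambda_s .
\]
\item[(iii)] We have $\Tor_\delta^{A_r}(\bU_K,\bC_\chi)\neq0$ for all $\chi\in\Op^s$ if and only if $\delta_s=\delta$. This holds for $s=0$. For $K=G_{x,r^+}$, with $x$ in the closed alcove of $I^+$, it holds for $s=\lfloor r\rfloor$.
\end{enumerate}
\end{thm}

Finally, freeness can always be restored by passing to a quotient. Let $\crho\in\cA$ be the half-sum of the positive coroots.

\begin{thm}\label{t:free}
For every $r\geq0$, the $\hfg_c$-module $\bU_{r\crho,r}$ has a non-zero quotient $\bV_r$ which is free over $A_r$. For every $\theta$ and every oper $\chi$, we have $s(\chi)=d(\chi)$.
\end{thm}

For $\theta=1$, the equality $s(\chi)=d(\chi)$ is Yang's theorem. The module $\bV_r$ is modelled on the Whittaker constructions of Raskin \cite{Raskin} at integral depth and of Yang \cite[\S5]{Yang} at arbitrary depth.

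\subsection{Idea of the proof}
The upper bound in Theorem \ref{t:main} comes from the classical limit. We compute the codimension of $\Lambda_{-n}$ for all integers $n\geq0$, using the affine Bruhat decomposition in place of the singularity theory used in \cite{EF}. It falls short of the number of defining equations by exactly $\delta(K,r)$.

For the lower bound, we must show that this defect survives quantisation. First we produce enough modules supported on $\Op^s$ to prove Theorem \ref{t:strata}(i), by averaging the modules $\bU_{y,s}$ over $K$. Then we show that a regular sequence of length $k$ in the centre cuts down the characteristic variety by at least $k$. Since $\gr\bU_K$ is not Noetherian, we measure size by the behaviour of a Hilbert series as $q\to1$.

\subsection{Towards individual opers}
Theorem \ref{t:strata}(iii) gives the top non-vanishing degree of $\Tor^{A_r}_\bullet(\bU_{x,r},\bC_\chi)$ whenever $s(\chi)\leq\lfloor r\rfloor$. If $\delta(x,r)>0$ and $\lfloor r\rfloor<s(\chi)\leq r$, we do not determine this degree for every individual $\chi$. Nor do we treat open subgroups which are not pro-unipotent.

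\section{Slope in the loop algebra}\label{s:slope}

\subsection{Overview}
This section concerns the sets $\Lambda_s$. We describe them by Moy-Prasad lattices, and then compute their codimension for integral $s$.

Let $P_1,\dots,P_\ell$ be homogeneous generators of the invariant polynomials on $\fg$ which are $\theta$-eigenvectors; a particular choice is made in \S\ref{ss:SS}. Let $P_{i,n}(\gamma)$ be the coefficient of $t^{-n}$ in $P_i(\gamma)$. Then $\Lambda_s$ is defined by the equations $P_{i,n}=0$ for $n>d_is$. Only finitely many of these are non-trivial on $\Lambda$. So $\Lambda_s$ is a \emph{cylinder}: it is the preimage of a constructible subset of the quotient of $\Lambda$ by an open subspace. Codimensions of cylinders are computed in such a quotient.

\subsection{Recollections on Moy-Prasad theory}
We identify $\cA$ with $X_*(T)^\theta\otimes\bR\subset\ft^\theta$. An element of $L\fg$ is \emph{homogeneous} if it is an eigenvector of $t\partial_t$ and of $\ad\ft^\theta$. For $x\in\cA$, its \emph{$x$-degree} is its eigenvalue under $t\partial_t+\ad x$. The lattice $\fg_{x,r}$ (resp.\ $\fg_{x,r^+}$) is the closed span of the elements of $x$-degree $\geq r$ (resp.\ $>r$). We have
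\[
\fg_{x,r^+}^\perp=\fg_{x,-r},\qquad t\,\fg_{x,r}=\fg_{x,r+1}.
\]

Call $y\in\cA$ \emph{generic} if the space of $y$-degree zero is $\ft^\theta$. Then $\fg_{y,0}$ is an Iwahori subalgebra. Fix a generic $x_0$ with $I^+=G_{x_0,0^+}$, and put $\fI=\fg_{x_0,0}$ and $\fI^+=\fg_{x_0,0^+}$. Note that $\fI\subset\Lambda$. By the Bruhat decomposition, every point of the building is $I^+$-conjugate to a point of $\cA$. In this section we write $g\gamma$ for the adjoint action.

The next lemma is standard, cf.\ \cite{AD}. We include the argument.

\begin{lem}\label{l:slope}
An element $\gamma\in L\fg$ has slope at most $s$ if and only if $\gamma\in g\,\fg_{y,-s}$ for some $g\in I^+$ and $y\in\cA$. If $s\in\bZ$, then $y$ can be taken generic.
\end{lem}

\begin{proof}
The function $P_{i,n}$ is invariant. It is a sum of products of $d_i$ linear forms $\langle\xi,\cdot\rangle$ whose $y$-degrees add up to $n$. If $n>d_is$, one factor has $y$-degree greater than $s$, so it vanishes on $\fg_{y,-s}$.

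Conversely, let $\gamma$ have slope at most $s$. Over a finite Galois extension $E'\supset E$ of $\cK$, it is conjugate to an element $\gamma_0+\gamma_1\in\ft(E')\oplus\fn(E')$ of a Borel subalgebra. Since $\bC[\ft]$ is integral over the Weyl invariants, $\gamma_0$ has valuation at least $-s$. Conjugating by $T(E')$, we can arrange the same for $\gamma_1$. Hence the set of points $y$ in the building of $G(E')$ with $\gamma\in\fg(E')_{y,-s}$ is non-empty. It is closed, convex and Galois stable, so it contains a Galois fixed point. The extension is tame, so this point lies in the building of $LG$ \cite{Prasad}. We move it into $\cA$ by an element of $I^+$, and use that $\fg(E')_{y,-s}\cap L\fg=\fg_{y,-s}$ for $y\in\cA$.

If $s\in\bZ$, then $t^s\gamma$ lies in a parahoric subalgebra. Its image in the reductive quotient lies in a Borel subalgebra, so $t^s\gamma$ lies in an Iwahori subalgebra.
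\end{proof}

\subsection{Codimension at integral slope}
For a semistandard $B$, let $\fn$ be the nilradical of $\fb$, let $\crho_B\in\cA$ be the half-sum of the positive coroots for $B$, and let $\fb^+=L\fb\cap\fI^+$. For $g\in I^+$, the $B^+$-orbit of $Kg$ has dimension
\[
j_B(g)=\dim(\fk+g\fb^+)/\fk .
\]
Therefore
\begin{equation}\label{eq:beta}
\beta(K):=\dim(I^+/K)-\mu(K)=\min_{B,j}\big(j+\codim_{I^+}\{g\mid j_B(g)=j\}\big),
\end{equation}
and $\delta(K,r)=m(r)-\beta(K)$.

\begin{prop}\label{p:codim}
Let $n$ be an integer with $t^n\fI\subset\Lambda$; for instance, any $n\geq0$. Then
\[
\codim_\Lambda\Lambda_{-n}=\beta(K)+nD .
\]
\end{prop}

\begin{proof}
\emph{Step 1.} For a semistandard $B$ and $g\in I^+$, put
\[
M_g(n)=\Lambda\cap(gL\fn+t^n\fI)=(\Lambda\cap gL\fn)+t^n\fI .
\]
We claim that
\begin{equation}\label{eq:M}
\dim\Lambda/M_g(n)=j_B(g)+nD .
\end{equation}
Since $(\fb^+)^\perp=L\fn+\fI$ and $g\fI=\fI$, we have $M_g(0)=(\fk+g\fb^+)^\perp$. This gives the case $n=0$. Whenever $t^k\fI\subset\Lambda$, we have
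\[
M_g(k)/M_g(k+1)\simeq t^k\fI\big/\big((t^k\fI\cap gL\fn)+t^{k+1}\fI\big).
\]
This is the reduction modulo $t$ of a lattice in the $D$-dimensional $\cK$-vector space $L\fg/gL\fn$. So it has dimension $D$, and \eqref{eq:M} follows.

\emph{Step 2.} Fix a generic $y\in\cA$ and put $\fI'=\fg_{y,0}$. Let $\fu$ be the span of the homogeneous elements of positive $x_0$-degree and negative $y$-degree. It is a subalgebra of finite dimension $l$, and $\fI=\fu\oplus(\fI\cap\fI')$. Let $I'\subset I^+$ be the subgroup with Lie algebra $\fI^+\cap\fI'$. It has codimension $l$, and $I^+=\exp(\fu)I'$.

Choose a semistandard $B$ for which $y-x_0$ is dominant. Then $\fI'\subset\fI+L\fn$. For $g\in I^+$, put $L_g=\Lambda\cap g\,t^n\fI'$. We have
\[
\dim(L_g+t^n\fI)/L_g=\dim\fI/(\fI\cap g\fI')=l,\qquad L_g+t^n\fI\subset M_g(n).
\]
By \eqref{eq:M},
\begin{equation}\label{eq:L}
\dim\Lambda/L_g\geq l+j_B(g)+nD,
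\end{equation}
with equality if $\Lambda\cap gL\fn\subset g\,t^n\fI'$.

Consider the projection
\[
\pi:\widetilde Y=\{(g,\gamma)\in I^+\times\Lambda\mid\gamma\in L_g\}\longrightarrow\Lambda .
\]
For large $N$, the condition $\gamma\in L_g$ depends only on $g$ modulo $\exp(t^N\fI)$ and on $\gamma$ modulo $t^N\fI$. We count dimensions in these quotients. By \eqref{eq:beta} and \eqref{eq:L}, the set $\widetilde Y$ has codimension at least $l+\beta(K)+nD$. The fibres of $\pi$ are unions of cosets $gI'$. So the image of $\pi$ is a cylinder of codimension at least $\beta(K)+nD$.

By Lemma \ref{l:slope}, $\Lambda_{-n}$ is the union of these images over the countably many choices of $\fI'$. Choose a countable subfield of $\bC$ over which these images and the irreducible components of $\Lambda_{-n}$ are defined. Each component has a $\bC$-point which is generic over this subfield. Hence each component lies in the closure of one of the images. This proves $\codim\Lambda_{-n}\geq\beta(K)+nD$.

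\emph{Step 3.} Choose $B$ and $j$ attaining the minimum in \eqref{eq:beta}. Let $Z$ be an irreducible component of $\{j_B=j\}$ of codimension $\beta(K)-j$. Take $y=x_0+k\crho_B$ with $k$ a large integer. All the spaces $g^{-1}\Lambda$, for $g\in I^+$, lie in one lattice. So for large $k$ we have $\Lambda\cap gL\fn\subset g\,t^n\fI'$ for all $g$, and \eqref{eq:L} is an equality. The part $\widetilde Y_Z$ of $\widetilde Y$ over $Z$ is then a vector bundle over $Z$. It is irreducible of codimension $l+\beta(K)+nD$.

Fix $g\in Z$. The point $(g,g\,t^n\crho_B)$ lies in $\widetilde Y_Z$. We claim that the fibre of $\pi$ through it is $gI'$. As $I^+=\exp(\fu)I'$, we must show that $\xi\in\fu$ and $e^{-\ad\xi}\crho_B\in\fI'$ force $\xi=0$. The element $e^{-\ad\xi}\crho_B-\crho_B$ lies in $\fu\cap\fI'=0$. If $\xi\neq0$, let $\xi_0$ be its component of lowest $x_0$-degree. Then $[\crho_B,\xi_0]=0$, which is impossible because $\ad\crho_B$ is invertible on $\fu$.

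Thus $\pi|_{\widetilde Y_Z}$ has a non-empty fibre of codimension at least $l$ in $I^+$. The generic fibre is no larger. So $\pi(\widetilde Y_Z)\subset\Lambda_{-n}$ has codimension at most $\beta(K)+nD$.
\end{proof}

\section{Representations at the critical level}\label{s:rep}

In \S\ref{ss:SS} we collect what we need about the centre. Characteristic varieties are computed in \S\ref{ss:Ch} and related to regular sequences in \S\ref{ss:growth}. Theorems \ref{t:main} and \ref{t:strata} are proved in \S\ref{ss:proof}, and Theorem \ref{t:free} in \S\ref{ss:free}. We end with Corollary \ref{c:MP} and examples. The generating vector of an induced module is always denoted by $v$.

\subsection{Recollections on Segal-Sugawara operators}\label{ss:SS}
The algebra $\hfg_c=L\fg\oplus\bC\bone$ is defined by the cocycle $\langle t\partial_t\xi,\eta\rangle$, and $\bone$ acts on modules as the identity. The cocycle vanishes on $\fg_{y,0^+}$ for every $y\in\cA$, so these are subalgebras of $\hfg_c$. An element $g\in I^+$ acts on $\hfg_c$ by
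\[
\Ad(g)\xi=g\xi g^{-1}+\langle g^{-1}t\partial_tg,\xi\rangle\bone .
\]
Since $g^{-1}t\partial_tg\in\fI^+$, the second term vanishes for $\xi\in\fI$.

The centre of the affine vertex algebra $V_c(\fg)$ is the algebra of functions on $\check G$-opers on the disc \cite{FF}. This isomorphism is determined by its compatibility with the Miura transformation \cite[\S8.3]{Frenkel}, so it commutes with $\theta$. Let $S_i$ be the vector corresponding to $v_i(0)$. It is a $\theta$-eigenvector of conformal weight $d_i$ and $\ft$-weight zero. Its PBW symbol in degree $d_i$ is an invariant polynomial $P_i$, and $P_1,\dots,P_\ell$ generate the invariants \cite[\S4.3]{Frenkel}.

A smooth $\hfg_c$-module is a $\theta$-twisted $V_c(\fg)$-module \cite{Li}. The operators $S_{i,n}$ are defined by
\[
Y(S_i,z)=\sum_{n\in\epsilon_i+\bZ}S_{i,n}z^{-n-d_i}.
\]
The commutator and iterate formulas for twisted modules give the following properties.
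\begin{enumerate}
\item[(S1)] $S_{i,n}$ is a central element of the completed enveloping algebra. As $I^+$ is connected, $S_{i,n}$ is therefore fixed by $\Ad(I^+)$.
\item[(S2)] $S_{i,n}$ is a convergent sum of products of at most $d_i$ homogeneous elements. Each product has total $y$-degree $n$, for every $y\in\cA$. The products of length $d_i$, read commutatively, add up to $P_{i,n}$.
\end{enumerate}
We use nothing else about these operators. In particular, for $\theta\neq1$ we do not need them to generate the whole centre.

Let $J_s$ be the ideal generated by the $S_{i,n}$ with $n>d_is$. For $\theta=1$, the following is \cite[Theorem 2]{CK}.

\begin{lem}\label{l:support}
For $y\in\cA$ and $s\geq0$, we have $J_s\bU_{y,s}=0$.
\end{lem}

\begin{proof}
The module $\bU_{y,s}$ is graded by $y$-degree. By the PBW theorem, its vectors of PBW degree at most $d_i$ lie in $y$-degrees at most $d_is$. By (S2), $S_{i,n}v$ is such a vector and has $y$-degree $n$. So it vanishes for $n>d_is$. Now apply (S1).
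\end{proof}

\subsection{Characteristic varieties}\label{ss:Ch}
The module $M$ in the next proof is a top derived Zuckerman module, written as de Rham cohomology; cf.\ \cite{DV}, and the convolution action in \cite{FG}.

\begin{prop}\label{p:Ch}
For every open $K\subset I^+$ and every $s\geq0$, we have $\Ch(\bU_K/J_s\bU_K)=\Lambda_s$.
\end{prop}

\begin{proof}
By (S2), $S_{i,n}$ raises the PBW degree by at most $d_i$ and acts on $\gr\bU_K$ by $P_{i,n}$. This gives the inclusion $\subset$.

Conversely, let $\gamma\in\Lambda_s$. The action of $I^+$ on $\hfg_c$ preserves the subalgebra $\fI^+$, the PBW filtration and each $S_{i,n}$. So we may conjugate $K$ and $\gamma$ simultaneously by an element of $I^+$. By Lemma \ref{l:slope}, we may then assume that $\gamma\in\fj^\perp$, where $\fj=\fg_{y,s^+}$ and $y\in\cA$.

Let $H\subset K$ be the subgroup with Lie algebra $\fh=\fk\cap\fj$. The quotient $X=K/H$ is a homogeneous space of a finite-dimensional unipotent group. Exponential coordinates $u_1,\dots,u_p$ identify it with an affine space and give a section $g:X\to K$ with $g(0)=1$. Let $N=\bC[X]\otimes\bU_{y,s}$, with $\hfg_c$ acting by
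\[
(\xi\phi)(u)=\big(\Ad(g(u))^{-1}\xi\big)\,\phi(u).
\]
This is a smooth module. Evaluating at each $u\in X$, and using (S1) and Lemma \ref{l:support}, we see that $J_sN=0$.

Consider the $\fk$-valued functions $\eta_a=g^{-1}\partial_{u_a}g$, and the operators $\nabla_a=\partial_{u_a}+\eta_a$ on $N$, where $\eta_a(u)$ acts through $\bU_{y,s}$. These operators commute with each other by the Maurer-Cartan equation. They commute with $\hfg_c$ because
\[
\partial_{u_a}(\Ad(g)^{-1}\xi)=-[\eta_a,\Ad(g)^{-1}\xi].
\]
Hence $M=N/\sum_a\nabla_aN$ is a smooth module killed by $J_s$.

Filter $N$ by the PBW filtration of $\bU_{y,s}$, so that $\gr N=\bC[X\times\fj^\perp]$. The operator $\nabla_a$ has degree one and symbol $\eta_a$. At each $u\in X$, the vectors $\eta_a(u)$ form a basis of $\fk/\fh=(\fk+\fj)/\fj$. So the symbols differ from a list of independent linear forms on $\fj^\perp$ by an invertible matrix over $\bC[X]$. The associated graded of the Koszul complex of the $\nabla_a$ is therefore exact in positive degrees. The filtration is exhaustive and bounded below, so
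\begin{equation}\label{eq:grM}
\gr M=\bC[X\times(\fj^\perp\cap\Lambda)].
\end{equation}

We claim that the class $w\in M$ of $1\otimes v$ is killed by $\fk$. Let $\xi\in\fk$, and let $\sum c_a\partial_{u_a}$ be the vector field it induces on $X$. Then $\Ad(g)^{-1}\xi\equiv\sum c_a\eta_a$ modulo $\fh$. As $\fh v=0$,
\[
\xi(1\otimes v)=\sum_a\nabla_a(c_a\otimes v)-\Big(\sum_a\partial_{u_a}c_a\Big)\otimes v .
\]
Each element of $K$ acts on $X$ by a polynomial automorphism, which has constant Jacobian. This Jacobian is a character of a unipotent group, so it equals $1$. Thus $\sum\partial_{u_a}c_a=0$, and the claim follows.

We obtain a filtered homomorphism $\bU_K\to M$, $v\mapsto w$, which kills $J_s\bU_K$. Under \eqref{eq:grM}, its associated graded is pullback along $(u,\gamma')\mapsto g(u)\gamma'g(u)^{-1}$. This map sends $(0,\gamma)$ to $\gamma$. Hence $\gr(J_s\bU_K)$ vanishes at $\gamma$.
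\end{proof}

\begin{cor}\label{c:support}
For $r\geq0$, we have $J_r\bU_K=0$ if and only if $\Lambda_r=\Lambda$.
\end{cor}

\begin{proof}
An ideal of the polynomial ring $\bC[\Lambda]$ vanishes at every point if and only if it is zero.
\end{proof}

\subsection{Growth and regular sequences}\label{ss:growth}
In this subsection and the next, $\Lambda_r=\Lambda$, so that $\bU_K$ is an $A_r$-module. The following lemma adapts the usual argument that the cokernel of an injective endomorphism has smaller Gelfand-Kirillov dimension. Here that dimension is infinite, and we compare Hilbert series instead.

\begin{lem}\label{l:growth}
Let $z_1,\dots,z_k\in A_r$ be a regular sequence on $\bU_K$. If $\Ch(\bU_K/(z_1,\dots,z_k)\bU_K)$ contains a non-empty closed cylinder of codimension $c$, then $k\leq c$.
\end{lem}

\begin{proof}
Choose $N\geq1$ with $t^N\fI\subset\fk$. Define the \emph{weight} of a non-zero $\xi\in L\fg$ to be $N-a$, where $a$ is the largest integer with $\xi\in t^a\fI$. Choose $\xi_1,\xi_2,\dots\in L\fg$ such that, for every $a$, those lying in $t^a\fI$ give a basis of $(t^a\fI+\fk)/\fk$. Their weights $w_j$ are positive integers, and each value occurs at most $\dim\fg$ times. The ordered monomials in the $\xi_j$, applied to $v$, form a basis of $\bU_K$. Let $W_a$ be the span of those of total weight at most $a$.

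Any product $\eta_1\cdots\eta_pv$, with $\eta_i\in L\fg$ of total weight at most $a$, lies in $W_a$. This follows from PBW straightening, by induction on $p$, because of three facts.
\begin{itemize}
\item Each $\eta$ is a linear combination of an element of $\fk$ and some $\xi_j$, all of weight at most that of $\eta$.
\item The weight of a bracket in $L\fg$ is at most the sum of the weights.
\item The cocycle vanishes on a pair unless the sum of the weights is at least $2N$.
\end{itemize}

For a quotient $M$ of $\bU_K$, let $W_aM$ be the image of $W_a$. For $0<q<1$, put
\[
h_M(q)=\sum_{a\geq0}\dim(W_aM)\,q^a .
\]
This converges, since $h_{\bU_K}(q)=(1-q)^{-1}\prod_j(1-q^{w_j})^{-1}$ does.

Choose $b\geq1$ such that all the vectors $z_iv$ lie in $W_b$. Since $z_i$ is central, $z_iW_a\subset W_{a+b}$. If $z_i$ is injective on $M$, then
\[
\dim W_a(M/z_iM)\leq\dim W_aM-\dim W_{a-b}M .
\]
For $M'=\bU_K/(z_1,\dots,z_k)\bU_K$ we conclude that
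\begin{equation}\label{eq:upper}
h_{M'}(q)\leq(1-q^b)^k\,h_{\bU_K}(q).
\end{equation}

On the other hand, $\Ch(M')$ contains an irreducible closed cylinder $C$ of codimension $c$. There is a set $\Sigma$ of $c$ indices such that the coordinates $\xi_j$, $j\notin\Sigma$, are algebraically independent on $C$. The ordered monomials in these $\xi_j$ are linearly independent in $M'$, since the PBW symbol of a relation would vanish on $C$. Hence
\begin{equation}\label{eq:lower}
h_{M'}(q)\geq\prod_{j\in\Sigma}(1-q^{w_j})\;h_{\bU_K}(q).
\end{equation}
Combining \eqref{eq:upper} and \eqref{eq:lower} gives $\prod_{j\in\Sigma}(1-q^{w_j})\leq(1-q^b)^k$. Letting $q\to1$, we get $k\leq c$.
\end{proof}

We also need to extract regular sequences from a module which is not finitely generated. We write $H_j(z;M)$ for Koszul homology.

\begin{lem}\label{l:regular}
Let $M$ be a $\bC[z_1,\dots,z_p]$-module of countable dimension with $H_0(z;M)\neq0$. Let $b$ be the largest integer with $H_b(z;M)\neq0$. Then the linear span of the $z_i$ contains an $M$-regular sequence of length $p-b$.
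\end{lem}

\begin{proof}
We may assume $b<p$. Then $H_p(z;M)=0$, so $(z_1,\dots,z_p)$ is not an associated prime of $M$. Thus every associated prime meets the span of the $z_i$ in a proper subspace. There are countably many associated primes, because $M$ is a countable union of finitely generated submodules. As $\bC$ is uncountable, after a linear change of variables $z_1$ lies in none of them, and so is injective on $M$. Then $H_j(z;M)=H_j(z_2,\dots,z_p;M/z_1M)$ for all $j$, and we conclude by induction on $p$.
\end{proof}

\subsection{Proof of the main theorems}\label{ss:proof}
We shall use the depth sensitivity of the Koszul complex \cite[Theorem 1.6.17]{BH} in the following form. If $p$ elements of a polynomial ring have a non-empty zero set of codimension $c$, then their Koszul homology vanishes in degrees greater than $p-c$. This applies to $\bC[\Lambda]$, since finitely many elements involve finitely many variables.

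\begin{proof}[Proof of Theorem \ref{t:strata}(i) and (ii)]
Part (i) is Proposition \ref{p:Ch}. For (ii), let $z_1,\dots,z_p$ be the $S_{i,n}$ with $d_is<n\leq d_ir$, so that $p=m(r)-m(s)$. Let $c=\codim\Lambda_s$. We have
\[
\Tor_j^{A_r}(\bU_K,A_s)=H_j(z;\bU_K).
\]
This is non-zero for $j=0$, by (i). Let $b$ be the top non-vanishing degree.

Filter the Koszul complex by PBW degree, giving the generator attached to $S_{i,n}$ degree $d_i$. The filtration is exhaustive and bounded below. The associated graded is the Koszul complex of the corresponding $P_{i,n}$, whose zero set is $\Lambda_s$. Hence $b\leq p-c$.

By Lemma \ref{l:regular}, the span of the $z_i$ contains a $\bU_K$-regular sequence of length $p-b$. The quotient of $\bU_K$ by this sequence surjects onto $\bU_K/J_s\bU_K$, so its characteristic variety contains $\Lambda_s$. Lemma \ref{l:growth} gives $p-b\leq c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
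The first assertion is Corollary \ref{c:support}. Put $\delta=m(r)-\beta(K)$. By Proposition \ref{p:codim} with $n=0$ and Theorem \ref{t:strata}(ii), we have $\Tor_\delta^{A_r}(\bU_K,A_0)\neq0$. So there is no flat resolution of length less than $\delta$.

Filter $A_r$ by giving $S_{i,n}$ degree $d_i$. Then $\bar A=\gr A_r$ is a connected graded polynomial ring, whose generators act on $\gr\bU_K=\bC[\Lambda]$ by the $P_{i,n}$. The group $\Tor_j^{\bar A}(\bC[\Lambda],\bC)$ is the direct limit, over integers $N\geq0$, of the $j$th Koszul homology of the elements
\[
P_{i,n},\qquad -d_iN<n\leq d_ir .
\]
There are $m(r)+ND$ of these. Their zero set is $\Lambda_{-N}$, which has codimension $\beta(K)+ND$ by Proposition \ref{p:codim}. Hence $\Tor_j^{\bar A}(\bC[\Lambda],\bC)=0$ for $j>\delta$.

The graded Nakayama lemma holds for all modules that are bounded below. So $\bC[\Lambda]$ has a minimal graded free resolution $\bar F_\bullet$ over $\bar A$, and $\bar F_j=0$ for $j>\delta$. Lifting the images of a homogeneous basis of $\bar F_0$ gives a filtered free $A_r$-module $F_0$ and a map $F_0\to\bU_K$ whose associated graded is $\bar F_0\to\bC[\Lambda]$. This map is strictly surjective. So its kernel, with the induced filtration, has associated graded $\ker(\bar F_0\to\bC[\Lambda])$. Repeating the construction with this kernel, we obtain a free resolution $F_\bullet$ of $\bU_K$ of length $\delta$.
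\end{proof}

\begin{proof}[Proof of Theorem \ref{t:strata}(iii)]
Let $\partial:F_\delta\to F_{\delta-1}$ be the last map of the resolution just constructed, with $F_{-1}=0$. For every $A_r$-module $Q$, we have $\Tor_\delta^{A_r}(\bU_K,Q)=\ker(\partial\otimes Q)$. The matrix of $\partial$ has countably many columns, each with finitely many non-zero entries.

If $\delta_s=\delta$, then by (ii) some finite set of columns is linearly dependent over the domain $A_s$. Its maximal minors vanish in $A_s$, so it is dependent at every $\chi\in\Op^s$. If $\delta_s<\delta$, every finite set of columns has a maximal minor which is non-zero in $A_s$. Countably many non-zero elements of $A_s$ are simultaneously non-zero at some $\bC$-point $\chi$, and there $\partial\otimes\bC_\chi$ is injective.

Finally, let $s\geq0$ be an integer with $t^{-s}\fI\subset\Lambda$. Then $m(s)=sD$, and $\codim\Lambda_s=\beta(K)-sD$ by Proposition \ref{p:codim}. So $\delta_s=\delta$. This applies to $s=0$. For $K=G_{x,r^+}$ it applies to $s=\lfloor r\rfloor$, because $t^{-s}\fI\subset\fg_{x,-s}\subset\fg_{x,-r}$.
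\end{proof}

\subsection{A free module at every depth}\label{ss:free}
The filtration in the next proof is of the Kazhdan-Kostant type used in \cite{Raskin}.

\begin{proof}[Proof of Theorem \ref{t:free}]
Let $f\in\fg^\theta$ be the sum of the negative simple root vectors of the pinning. Put $x=r\crho$. Choose a rational number $r'>r$ and put $x'=r'\crho$. If $r'$ is close enough to $r$, then $\fg_{x,r^+}\subset\fg_{x',(r')^+}$. The element $f$ has $x'$-degree $-r'$, so $\psi=\langle f,\cdot\rangle$ vanishes on $\fg_{x',(r')^+}$. As $r'>0$, it is a character of $\fj=\fg_{x',r'}$. Set
\[
\bV_r=\Ind_{\fj\oplus\bC\bone}^{\hfg_c}\bC_\psi .
\]
This is a quotient of $\bU_{x,r}$. So it is $G_{x,r^+}$-integrable, and it is an $A_r$-module by Lemma \ref{l:support}.

Give a homogeneous element of $x'$-degree $a$ the weight $r'-a$, and filter $\bV_r$ by the total weight of monomials applied to $v$. A bracket lowers the weight by $r'$, and the cocycle lowers it by $2r'$. The homogeneous elements outside $\fj$ have positive weight, and $\psi$ is supported in weight zero. By the PBW theorem,
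\[
\gr\bV_r=\bC[f+\fj^\perp].
\]
This is a connected graded polynomial ring with finite-dimensional graded pieces. Its augmentation ideal is the ideal of the point $f$. By (S2), $S_{i,n}$ raises the filtration by at most $d_ir'-n$ and acts on $\gr\bV_r$ by $P_{i,n}$. For $n\leq d_ir$, this weight is positive.

Since $f$ is regular, the gradients $f_i\in\fg$ of the $P_i$ at $f$ are linearly independent \cite{Kostant}. The vector $f_i$ has $\ad\crho$-eigenvalue $1-d_i$. The differential of $P_{i,n}$ at $f$ is $t^nf_i\in L\fg$. For $n\leq d_ir$, its $x'$-degree is $n-(d_i-1)r'<r'$. So these differentials are linearly independent in $L\fg/\fj$, the cotangent space of $f+\fj^\perp$ at $f$. It follows that the $P_{i,n}$ with $n\leq d_ir$ are part of a system of homogeneous polynomial generators of $\gr\bV_r$. Hence $\gr\bV_r$ has a homogeneous basis over the polynomial ring they generate. Any lift of it is a basis of $\bV_r$ over $A_r$.

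Now let $\chi$ be an oper and take $r=s(\chi)$. The module $\bV_r\otimes_{A_r}\bC_\chi$ is non-zero and $G_{x,r^+}$-integrable, and it has central character $\chi$. So $d(\chi)\leq s(\chi)$. The opposite inequality follows as in \cite{CK}. A non-zero $G_{y,s^+}$-integrable module has a non-zero invariant vector, because the group is pro-unipotent. By Lemma \ref{l:support}, $J_s$ kills this vector. If the module has central character $\chi$, this forces $s(\chi)\leq s$.
\end{proof}

\subsection{Moy-Prasad subgroups}\label{ss:examples}

\begin{proof}[Proof of Corollary \ref{c:MP}]
Let $\beta_B$ be the dimension appearing in the statement, and let $B_1$ minimise it. We are free to choose the alcove, and we take $x_0=x-\varepsilon\crho_{B_1}$ with $\varepsilon>0$ small. Then $\fg_{x,0^+}\subset\fI^+\subset\fg_{x,0}$, so $K=G_{x,r^+}$ is a normal subgroup of $I^+$. Lemma \ref{l:slope} gives $\Lambda_r=\Lambda$. By normality, $j_B$ is constant, with value
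\[
\dim(L\fb\cap\fI^+)/(L\fb\cap\fg_{x,r^+})\geq\beta_B .
\]
Equality holds for $B_1$, because $L\fb_1\cap\fI^+=L\fb_1\cap\fg_{x,0^+}$. So $\beta(K)=\min_B\beta_B$, and Theorem \ref{t:main} applies.

Replacing $r$ by $r+1$ adds $D$ to $m(r)$ and to each $\beta_B$. So $\delta(x,r)=\delta(x,\{r\})$. For $\theta=1$ and $r<1$, the two terms of $\delta(x,r)$ are the two terms of \eqref{eq:roots}.
\end{proof}

\begin{exam}
The module $\bU_{x,r}$ is free over $A_r$ in the following cases.
\begin{enumerate}
\item[(a)] $r$ is an integer, with $x$ and $\theta$ arbitrary. Indeed, $\delta(x,0)=0$.
\item[(b)] $\theta=1$, $x=\crho/h$ and $\{r\}=1/h$, where $h$ is the Coxeter number. The sum in \eqref{eq:roots} is $1$. Every positive system contains a standard simple root or the lowest root, since these satisfy a linear relation with positive coefficients.
\item[(c)] $\theta=1$, $x=\crho/k$ and $\{r\}=1-1/k$, for an integer $k\geq2$. Every positive system contains half of the roots whose height is not divisible by $k$. The heights of the positive roots are $1,\dots,d_i-1$, for $i=1,\dots,\ell$. So both terms of \eqref{eq:roots} equal $\sum_i(d_i-\lceil d_i/k\rceil)$.
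\end{enumerate}
\end{exam}

\begin{exam}
Let $\fg=\mathfrak{sl}_n$ and $\theta=1$. Write $x=(x_1,\dots,x_n)$, and draw an arrow $a\to b$ when $0<\{x_b-x_a\}\leq\{r\}$. The minimum in \eqref{eq:roots} is the least number of arrows whose removal leaves no directed cycle. Take $r=1/3$.

For $n=4$, the sum in \eqref{eq:roots} is $2$. There are no cycles of length two, so the graph is contained in a tournament. Every tournament on four vertices becomes acyclic after removing at most one arrow. Hence $\bU_{x,1/3}$ is not flat over $A_{1/3}$ for any $x$.

For $n=3k$, the sum is $k(3k-1)/2$. Take $x=\crho/3$. The vertices fall into three groups of size $k$, joined cyclically by $3k^2$ arrows. These arrows can be partitioned into $k^2$ directed triangles, and removing the $k^2$ arrows between two of the groups leaves no cycle. Therefore
\[
\delta(\crho/3,1/3)=\frac{k(3k-1)}2-k^2=\binom k2 .
\]
By Theorem \ref{t:free}, $A_{1/3}$ acts faithfully on this module and all its fibres are non-zero. So for $k\geq2$ it is not flat even over its own central support.
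\end{exam}

\end{document}
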